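\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\Gr}{\operatorname{Gr}}\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\wt}{\operatorname{wt}}\newcommand{\Mis}{\operatorname{Mis}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Gred}{\mathcal G_{\mathrm{red}}}
\newcommand{\vt}{\vartheta}\newcommand{\D}{\mathbf D}

\begin{document}
\title{The boundary measurement formula in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

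\begin{abstract}
Galashin's boundary measurement formula expresses points of a critical variety in $\Gr(k,n)$ as spans of explicit rational curves. We extend it to Fock's weights on a Riemann surface of any genus, in a form that gives every Pl\"ucker coordinate and needs no genericity assumption. Up to rescaling columns, the extended formula produces every point of the Grassmannian, and M-curves produce every totally nonnegative point. For the top cell, we determine the least genus that fills an open set, and we find the least genus that fills the whole cell up to an asymptotic factor of $2$. For $k=3$ and even $n$, the latter genus is $n/2-2$. We also prove the strong Laurent conjecture for critical varieties and disprove the conjectured description of their real points.
\end{abstract}
\maketitle

\section*{Introduction}
Postnikov~\cite{Pos} parametrized the cells of the totally nonnegative Grassmannian by weighted planar bipartite graphs. The Pl\"ucker coordinates are dimer partition functions, and many different graphs describe the same cell. For Kenyon's critical weights~\cite{Ken}, Galashin~\cite{Gal} found a formula in which the graph does not appear: the point of the Grassmannian is the span of an explicit trigonometric curve. Critical weights have fewer than $n$ parameters, whereas $\Gr(k,n)$ has dimension $k(n-k)$. In this paper we remove the restriction to critical weights.

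Our weights were introduced by Fock~\cite{Fock}, who also used Fay's identity to construct vectors in the kernel of the Kasteleyn matrix. Their positivity on M-curves was established in~\cite{BCT}; see also~\cite{BBS}, and~\cite{BBG} for a family of finite graphs. Boutillier and de Tili\`ere~\cite[Proposition~11]{BT} deduced from the spectral theory of periodic dimers~\cite{KO} that all positive weights on the Aztec diamond are of Fock's form. An elliptic version of Galashin's formula for the Ising model was considered in~\cite{PM}.

We treat all reduced graphs, and we control the genus by smoothing nodal curves instead of passing to a torus. Nodal curves dual to planar bipartite graphs were studied by Abenda and Grinevich~\cite{AG} and by Tevelev~\cite{Tev}. We borrow their construction, and lower its genus by allowing larger vertices, as in Postnikov's Grassmannian graphs~\cite{Pos2}. We also rely on the twist map~\cite{MaSc,MS} and on the interpolation theorem of Atanasov, Larson and Yang~\cite{ALY}.

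\section{Main results}

\subsection{Planar bipartite graphs}
We keep the conventions of~\cite{Gal}. Throughout, $f$ is a loopless $(k,n)$-bounded affine permutation, that is, a bijection $\Z\to\Z$ with $f(p+n)=f(p)+n$, $p<f(p)\le p+n$, and $\sum_{p=1}^n(f(p)-p)=kn$. Loops correspond to zero columns and can be deleted. The permutation labels an open positroid variety $\Pi_f^\circ$ and a positroid cell $\Pi_f^{>0}$. The top cell $\Gr_{>0}(k,n)$ has label $f_{k,n}(p)=p+k$. The groups $T=(\C^*)^n$ and $T_{>0}=\R_{>0}^n$ act by rescaling columns.

Let $\Gred(f)$ be the set of reduced graphs with strand permutation $f$ and black boundary vertices $b_1,\dots,b_n$. The $I$-th Pl\"ucker coordinate of $\Meas(G,\wt)$ is the weighted count of almost perfect matchings that use exactly the boundary vertices $b_r$, $r\in I$. An edge is labeled by the endpoints of the two strands through it. A face is labeled by the endpoints of the $k$ strands that have it on their left. We write $F_f$ for the number of interior faces.

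Let $I_r\subset[n]$ be the reduction modulo $n$ of $\tilde I_r=\{p\in\Z\mid f^{-1}(p)<r\le p\}$. For $r\in[n]$, put
\[
J_r=I_r\setminus\{r\},\qquad \epsilon_r=(-1)^{\#\{1\le s<r\,\mid\, f(s)>n\}}.
\]
The residues of $f(s)$ and $f(u)$ form an \emph{$f$-crossing} if $s<u<f(s)<f(u)\le s+n$. Let $\Mis_f$ be the set of pairs $p<q$ in $[n]$ such that every $J_r$ contains $p$ or $q$. This is one of the two types of misalignments in~\cite{Gal}.

\subsection{Fock's dimer model}
Let $\Sigma$ be a compact Riemann surface of genus $g\ge1$, and fix a coordinate on its universal cover $\tilde\Sigma$. Let $A:\tilde\Sigma\to\C^g$ be the Abel map, $\vt$ the Riemann theta function, and $E(u,v)\sim v-u$ the prime form. For $g=0$, we map $\tilde\Sigma=\C$ to $\PP^1$ by $z\mapsto e^{2iz}$ and set $\vt=1$, $E(u,v)=\sin(v-u)$.

A \emph{datum} is a triple $\D=(\Sigma,t,\alpha)$ with $t\in\C^g$ and $\alpha\in\tilde\Sigma^n$. For $S\subset[n]$, write
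\[
A_S=\sum_{p\in S}A(\alpha_p),\qquad \vt_S=\vt(t+A_S),\qquad E_{pq}=E(\alpha_p,\alpha_q).
\]
Suppose that a non-boundary edge $e$ has label $\{p<q\}$ and separates the faces $I$ and $I'$. Its \emph{Fock weight} is
\[
\wt_\D(e)=\frac{E_{pq}}{\vt_I\vt_{I'}}.
\]
Boundary edges have weight $1$. For $g=0$ these are the critical weights.

\begin{definition}
A datum is \emph{$f$-admissible} if $\vt_{I_r}\ne0$ for all $r$, and $E_{pq}\neq0$ whenever $p,q$ form an $f$-crossing.
\end{definition}

\subsection{Boundary measurement formula}
For $|J|=k-1$ and $z,z_1,\dots,z_k\in\tilde\Sigma$, define
\begin{gather*}
\psi_J(z)=\vt(t+A(z)+A_J)\prod_{p\in J}E(\alpha_p,z),\qquad \gamma_r=\epsilon_r\psi_{J_r},\\
P(z_1,\dots,z_k)=\vt\Big(t+\sum_jA(z_j)\Big)\prod_{i<j}E(z_i,z_j).
\end{gather*}
Let $\Span(\gamma)\subset\C^n$ be the span of the vectors $(\gamma_1(z),\dots,\gamma_n(z))$. Galashin's formula~\cite[Theorem~1.17]{Gal} gives
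\begin{equation}\label{eq:Gal}
\Meas(G,\wt_\D)=\Span(\gamma)\qquad\text{for $g=0$ and $\alpha_1<\dots<\alpha_n<\alpha_1+\pi$.}
\end{equation}
For a datum of any genus with $P\not\equiv0$, and a $k$-subset $I\subset[n]$, we set
\begin{equation}\label{eq:main}
\Delta_I(\D)=\frac{\det\big(\gamma_r(z_j)\big)_{j\in[k],\,r\in I}}{P(z_1,\dots,z_k)\prod_{(p,q)\in\Mis_f}E_{pq}}.
\end{equation}
Note that $P\not\equiv0$ for every $f$-admissible datum.

\begin{theorem}\label{thm:formula}
Fix $\Sigma$ and $f$.
\begin{enumerate}
\item[(i)] The expression~\eqref{eq:main} is independent of $z_1,\dots,z_k$. It extends holomorphically to all $(t,\alpha)$ with $P\not\equiv0$.
\item[(ii)] For $r\in[n]$, with subscripts read modulo $n$,
\begin{equation}\label{eq:neck}
\Delta_{I_r}(\D)=\pm\prod_{p\in J_r}\vt_{I_p}\prod_{s<r\le u<f(s)<f(u)\le s+n}E_{f(s),f(u)}.
\end{equation}
\item[(iii)] If $\D$ is $f$-admissible, the $\Delta_I(\D)$ are the Pl\"ucker coordinates of a point $\Meas_f(\D)\in\Pi_f^\circ$. It equals $\Meas(G,\wt_\D)$ for each $G\in\Gred(f)$ for which the latter is defined.
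\item[(iv)] For $f$-admissible $\D$, we have $\Meas_f(\D)=\Span(\gamma)$ if and only if $E_{pq}\ne0$ for all $(p,q)\in\Mis_f$.
\end{enumerate}
\end{theorem}

For $g=0$, part~(iv) is the nondegenerate formula~\cite[Theorem~6.2]{Gal}. Degenerate parameters are treated separately there, by differentiating the curve; here~\eqref{eq:main} covers them as well.

\begin{example}
For $f=f_{2,4}$ we get $\Delta_{12}=\vt_{23}E_{23}$, $\Delta_{23}=\vt_{34}E_{34}$, $\Delta_{34}=\vt_{14}E_{14}$, $\Delta_{14}=\vt_{12}E_{12}$, $\Delta_{13}=\vt_{24}E_{24}$, and $\Delta_{24}=\vt_{13}E_{13}$. The Pl\"ucker relation is Fay's identity, and it becomes Ptolemy's theorem for $g=0$.
\end{example}

\subsection{Positroid varieties and cells}
An \emph{M-curve} is a surface $\Sigma$ with an antiholomorphic involution that fixes $g+1$ circles $O_0,\dots,O_g$, called \emph{ovals}. We take $O_1,\dots,O_g$ as the $a$-cycles. We choose the coordinate on $\tilde\Sigma$ so that the real axis covers $O_0$, with one turn given by $z\mapsto z+\pi$, and we base $A$ on this axis.

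A datum is \emph{positive} if $\Sigma$ is an M-curve, $t\in\R^g$, and $\alpha_1<\dots<\alpha_n<\alpha_1+\pi$. Its Fock weights are positive. Set
\[
\Pi_f^{\le g}=\{\Meas_f(\D)\cdot\lambda\mid \D\text{ positive of genus at most }g,\ \lambda\in T_{>0}\}\subset\Pi_f^{>0}.
\]
In the next three theorems we assume $2\le k\le n-2$. For other $k$, each $\Pi_f^\circ$ is one $T$-orbit and genus zero suffices.

\begin{theorem}\label{thm:all}\
\begin{enumerate}
\item[(i)] Every point of $\Pi_f^\circ$ equals $\Meas_f(\D)\cdot\lambda$ for an $f$-admissible datum $\D$ and some $\lambda\in T$.
\item[(ii)] We have $\Pi_f^{\le g}=\Pi_f^{>0}$ for $g=\min(F_f,\,g_{k,n})$, where
\[
g_{k,n}=\frac{(k-1)(n-k-1)+1-\gcd(k,n)}2.
\]
\end{enumerate}
\end{theorem}

Thus all positive weights on a reduced graph are Fock weights, up to gauge transformations and the weights of the boundary edges. Let $g(f)$ denote the least $g$ with $\Pi_f^{\le g}=\Pi_f^{>0}$.

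\subsection{The top cell}
The bound $g_{k,n}$ has the correct order of magnitude.

\begin{theorem}\label{thm:top}
Let $f=f_{k,n}$.
\begin{enumerate}
\item[(i)] The set $\Pi_f^{\le g}$ has nonempty interior in $\Gr_{>0}(k,n)$ if and only if
\[
4g\ge(k-2)(n-k-2)\quad\text{and}\quad(g,k,n)\notin\{(2,4,10),(2,6,10)\}.
\]
In particular, $\frac14(k-2)(n-k-2)\le g(f)\le\frac12(k-1)(n-k-1)$.
\item[(ii)] For $k=3$ and $n\ge6$, we have $\lfloor n/2\rfloor-2\le g(f)\le\lceil n/2\rceil-2$.
\end{enumerate}
\end{theorem}

So for $k=3$, filling the cell takes about twice the genus predicted by counting parameters. The next statement is a higher genus counterpart of the injectivity theorem~\cite[Theorem~1.10]{Gal}. The line bundle $L_t$ is defined in Section~\ref{sec:theta}.

\begin{theorem}\label{thm:inj}
Let $f=f_{k,n}$ with $k\ge3$ and $n>(g+k-1)^2$. Each point of $\Pi_f^{\le g}$ determines the curve $\Sigma$ of genus at most $g$, its $n$ marked points, and the bundle $L_t$, up to isomorphism.
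\end{theorem}

\subsection{The Laurent phenomenon}
The face labels of $G\in\Gred(f)$ form a seed for the cluster structure on $\Pi_f^\circ$ constructed in~\cite{GL}.

\begin{corollary}\label{cor:Laurent}
Every cluster variable, evaluated at $(\Delta_I(\D))_I$, extends holomorphically to all $(t,\alpha)$ with $P\not\equiv0$. For $g=0$ it is a Laurent polynomial in $e^{i\alpha_1},\dots,e^{i\alpha_n}$. Hence~\cite[Conjecture~5.8]{Gal} holds.
\end{corollary}

In contrast, \cite[Conjecture~5.10]{Gal} on real points is false; see Example~\ref{ex:real}.

\section{Background}

\subsection{Reduced graphs}\label{sec:graphs}
Let $G\in\Gred(f)$. We use the following facts from~\cite{Pos,MS}; see also~\cite[Section~2]{Gal}.

The rule that labels faces also labels white vertices by $(k-1)$-sets and interior black vertices by $(k+1)$-sets. If a non-boundary edge labeled $\{p,q\}$ has white end $J$, then its two faces are $J\cup p$ and $J\cup q$, and its black end is $J\cup\{p,q\}$. The white neighbor $w_r$ of $b_r$ has label $J_r$. There is exactly one matching with boundary $I_1$ \cite[Proposition~5.13]{MS}.

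The map $\Meas(G,\cdot)$ is a diffeomorphism from positive weights, modulo gauge at interior vertices, onto $\Pi_f^{>0}$. Let $x(\wt)$ be the tuple of alternating products of weights around the interior faces. It identifies $\Pi_f^{>0}/T_{>0}$ with $\R_{>0}^{F_f}$.

The \emph{right twist} $\tau(Y)$ of $Y\in\Pi_f^\circ$ has columns determined by $\langle\tau(Y)_r,Y_r\rangle=1$ and $\langle\tau(Y)_r,Y_p\rangle=0$ for $p\in J_r$. It is an automorphism of $\Pi_f^\circ$ that preserves $\Pi_f^{>0}$, and $\tau(Y\lambda)=\tau(Y)\lambda^{-1}$.

For any $Y\in\Gr(k,n)$ with nonzero face minors, give a non-boundary edge between faces $I,I'$ the weight $1/(\Delta_I(Y)\Delta_{I'}(Y))$. Let $x(Y)$ be the resulting tuple of alternating products; it is $T$-invariant. By~\cite[Theorem~7.1]{MS}, $x(Y)=x(\wt)$ whenever $\tau(Y)=\Meas(G,\wt)$. Therefore
\begin{equation}\label{eq:subm}
x:\Pi_f^{>0}\to\R_{>0}^{F_f}\quad\text{is a surjective submersion.}
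\end{equation}

Finally, if $f(r)>f(r+1)$, adding a \emph{bridge} at $b_r,b_{r+1}$ produces a reduced graph whose permutation has these two values exchanged. The old interior faces keep their labels and their neighbors. Repeating this operation leads to $f_{k,n}$.

\subsection{Theta functions}\label{sec:theta}
We refer to~\cite{Fay}. The prime form is antisymmetric. It vanishes, to first order, exactly when its arguments project to the same point of $\Sigma$. The factors of automorphy of $z\mapsto P(z,z_2,\dots,z_k)$ do not depend on $z_2,\dots,z_k$. They define a line bundle $L_t$ of degree $g+k-1$, and every bundle of this degree is some $L_t$. Each $\psi_J$ is a section of $L_t$. By Riemann's theorem,
\begin{equation}\label{eq:R}
\vt\Big(t+\sum_jA(z_j)\Big)\ne0\iff H^0(L_t(-z_1-\dots-z_k))=0.
\end{equation}
In particular, $P\not\equiv0$ if and only if $h^0(L_t)=k$. We recall Fay's determinant identity with its proof.

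\begin{lemma}\label{lem:Fay}
If $P\not\equiv0$ and $s_1,\dots,s_k\in H^0(L_t)$, then $\det(s_i(z_j))=c\,P(z_1,\dots,z_k)$ for a constant $c$.
\end{lemma}
\begin{proof}
For generic $z_2,\dots,z_k$, the space $H^0(L_t(-z_2-\dots-z_k))$ is one-dimensional by~\eqref{eq:R}. It contains both the determinant and $P$, viewed as functions of $z_1$. Their ratio is therefore independent of $z_1$, and by symmetry it is constant.
\end{proof}

For $k=2$, the lemma shows that $Q(u,v)=\vt(y+A(u)+A(v))E(u,v)$ is a $2\times2$ determinant for generic $y\in\C^g$. Hence, for all $y$,
\begin{equation}\label{eq:tri}
Q(a,b)Q(c,z)+Q(b,c)Q(a,z)+Q(c,a)Q(b,z)=0.
\end{equation}

\subsection{M-curves}\label{sec:M}
On an M-curve the following facts hold; see~\cite[Chapter~VI]{Fay} and~\cite[Section~2]{BCT}. The map $A$ is real on $\R$, the function $\vt$ is positive on $\R^g$, and $E(u,v)>0$ for real $u<v<u+\pi$. For $y\in\R^g$, the divisor of $\vt(y+A(z))$ consists of one point on each of $O_1,\dots,O_g$, and every such divisor arises in this way.

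\section{The boundary measurement formula}

We prove Theorem~\ref{thm:formula}. In this section, \emph{generic} refers to $(t,\alpha)$, with $\Sigma$ fixed.

\subsection{Proof of (i)}
By Lemma~\ref{lem:Fay}, the ratio $c_I=\det(\gamma_r(z_j))_{j\in[k],r\in I}/P$ is independent of the $z_j$. Fixing $z_j$ with $P\ne0$ shows that it is holomorphic in $(t,\alpha)$.

Let $(p,q)\in\Mis_f$ and suppose that $E_{pq}=0$. Each $\gamma_r(z)$ has a factor $E(\alpha_p,z)$ or $E(\alpha_q,z)$, so it vanishes at $z=\alpha_p$. Take $z_1=\alpha_p$. The determinant vanishes, while $P\ne0$ for generic $t,z_2,\dots,z_k$. Thus $c_I$ vanishes on the hypersurface $E_{pq}=0$. These hypersurfaces are reduced, and no two share a component. Hence $c_I$ is divisible by $\prod_{\Mis_f}E_{pq}$.\qed

\subsection{Proof of (ii)}
We may assume that the datum is generic, and we ignore signs. Take the $z_j$ to be the points $\alpha_p$, $p\in\tilde I_r$. For $p'<p$ in $\tilde I_r$ we have $f^{-1}(p)<p'<p$, so $\gamma_{p'}(\alpha_p)=0$. The matrix is therefore triangular, and
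\[
\gamma_p(\alpha_p)=\pm\vt_{I_p}\prod_{q:\ f^{-1}(q)<p<q}E_{pq}.
\]
Dividing by $P$ cancels $\vt_{I_r}$ and all the factors with $q\in\tilde I_r$. What remains is
\[
c_{I_r}=\pm\prod_{p\in J_r}\vt_{I_p}\prod_{s<r\le u<f(s)<f(u)}E_{f(s),f(u)}.
\]
We must show that the factors with $f(u)>s+n$ account for each element of $\Mis_f$ exactly once.

For $p=f(s)$, the set $R_p$ of integers $r'$ with $p\notin J_{r'}$ (modulo $n$) is the union of the intervals $[p-n,s]+n\Z$. Two indices $p,q$ form a pair in $\Mis_f$ exactly when $R_p\cap R_q=\emptyset$. For $q=f(u)$, the inequalities $u<p$ and $q>s+n$ say that the interval $[q-n,u]$ lies in the gap $(s,p)$ of $R_p$. So they hold if and only if $R_p$ and $R_q$ are disjoint and $s<u$ are consecutive right endpoints of their intervals. When $R_p$ and $R_q$ are disjoint, their intervals alternate along $\Z$. Exactly one pair of consecutive right endpoints then satisfies $s<r\le u$.\qed

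\subsection{The Kasteleyn matrix}
Fix $G\in\Gred(f)$. Let $b$ be an interior black vertex with label $B$, and let $B\setminus a_1,\dots,B\setminus a_m$ be the faces around it in clockwise order. The edge $e$ between $B\setminus a_i$ and $B\setminus a_{i+1}$ leads to a white vertex $w$ with label $B\setminus\{a_i,a_{i+1}\}$. Put $K_{bw}=\wt(e)$ if $a_i<a_{i+1}$, and $K_{bw}=-\wt(e)$ otherwise. The other entries of $K$ are zero.

\begin{lemma}[cf.~\cite{Fock}]\label{lem:ker}
For Fock weights with all $\vt_I\ne0$, the vector that assigns $\psi_J(z)$ to each white vertex with label $J$ lies in $\ker K$.
\end{lemma}
\begin{proof}
For distinct $a,a'\in B$, set
\[
\omega(a,a')=\frac{E_{aa'}\,\psi_{B\setminus\{a,a'\}}(z)}{\vt_{B\setminus a}\,\vt_{B\setminus a'}}.
\]
The equation at $b$ reads $\sum_i\omega(a_i,a_{i+1})=0$. The function $\omega$ is antisymmetric. After clearing denominators, the relation $\omega(a,a')+\omega(a',a'')+\omega(a'',a)=0$ follows from~\eqref{eq:tri} with $y=t+A_{B\setminus\{a,a',a''\}}$. Hence every cyclic sum of $\omega$ vanishes.
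\end{proof}

The next lemma is a form of Kasteleyn's theorem; compare~\cite{AGPR}. We use the genus zero formula to check the signs.

\begin{lemma}\label{lem:Kast}
For nonzero weights equal to $1$ on the boundary edges, $\Meas(G,\wt)$ is the image of $\ker K$ under $y\mapsto(\epsilon_ry_{w_r})_{r\in[n]}$.
\end{lemma}
\begin{proof}
Append to $K$ the rows $y\mapsto\epsilon_ry_{w_r}$ for $r\in I$, in increasing order. The resulting square matrix has determinant $D_I=\sum_M\sigma(M)\wt(M)$. Here $M$ runs over the matchings with boundary $I$, and the signs $\sigma(M)$ do not depend on the weights. There is a single matching $M_1$ with boundary $I_1$, so $D_{I_1}\ne0$. The image of $\ker K$ is therefore $k$-dimensional, with Pl\"ucker coordinates $D_I$.

Take a positive datum of genus zero. By Lemma~\ref{lem:ker} the image contains $\Span(\gamma)$, so by~\eqref{eq:Gal} it equals $\Meas(G,\wt_\D)$. Comparing the ratios of the $I$-th and $I_1$-th coordinates gives
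\[
\sum_M\sigma(M)\sigma(M_1)\wt_\D(M)=\sum_M\wt_\D(M).
\]
All the weights are positive, so $\sigma(M)=\sigma(M_1)$ for every $M$.
\end{proof}

\subsection{Proofs of (iii) and (iv)}
For a generic datum, Lemmas~\ref{lem:ker} and~\ref{lem:Kast} give $\Span(\gamma)\subset\Meas(G,\wt_\D)$. By~(ii), $\Span(\gamma)$ has dimension at least $k$, so equality holds. Thus $(\Delta_I(\D))_I$ is proportional to the vector of dimer partition functions.

By continuity, this proportionality holds wherever the weights are defined. Likewise, $(\Delta_I(\D))_I$ always satisfies the equations of the closed positroid variety. For $f$-admissible $\D$, the minors~\eqref{eq:neck} are nonzero, so the point lies in $\Pi_f^\circ$. This proves~(iii).

Since $h^0(L_t)=k$, we always have $\dim\Span(\gamma)\le k$. The $k\times k$ minors of $(\gamma_r(z_j))$ are $\Delta_I(\D)\,P\prod_{\Mis_f}E_{pq}$, which gives~(iv).\qed

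\section{Smoothing nodal curves}

\subsection{Evaluation points}
A \emph{marked bundle} consists of a connected nodal curve $C$ of arithmetic genus $g$, distinct smooth points $\alpha_1,\dots,\alpha_n$, and a line bundle $L$ of degree $g+k-1$ with trivialized fibers at these points. We require that $h^0(L)=k$ and that evaluation $H^0(L)\to\C^n$ be injective. Its image is the \emph{evaluation point} $Y\in\Gr(k,n)$.

If $C$ is smooth, then $L\cong L_t$, and lifting the $\alpha_p$ gives a datum $\D$. By Lemma~\ref{lem:Fay}, up to the action of $T$,
\begin{equation}\label{eq:Y}
\Delta_I(Y)=\vt_IE_I,\qquad\text{where } E_S=\prod_{p<q\text{ in }S}E_{pq}.
\end{equation}

\begin{lemma}\label{lem:Y}
Suppose that $C$ is smooth.
\begin{enumerate}
\item[(i)] If the face minors of $Y$ for $G$ are nonzero, then $x(\wt_\D)=x(Y)$.
\item[(ii)] If $Y\in\Pi_f^\circ$, then $\D$ is $f$-admissible and $\Meas_f(\D)\in\tau(Y)\cdot T$.
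\end{enumerate}
\end{lemma}
\begin{proof}
Consider an edge $e$ with white end $J$ and black end $B=J\cup\{p<q\}$. We have $E_{J\cup p}E_{J\cup q}E_{pq}=E_JE_B$, so
\[
\wt_\D(e)=\frac{E_JE_B}{\Delta_{J\cup p}(Y)\Delta_{J\cup q}(Y)}.
\]
The numerator is a gauge transformation, which proves~(i).

In~(ii), the points are distinct, and $\vt_{I_r}\neq0$ by~\eqref{eq:Y}. So $\D$ is $f$-admissible and $\Meas_f(\D)=\Span(\gamma)$. The columns of this point are the vectors $\gamma_r\in H^0(L)$, and the columns of $Y$ are the evaluation functionals. Finally, $\gamma_r(\alpha_p)=0$ for $p\in J_r$, while $\gamma_r(\alpha_r)\ne0$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $\alpha_1,\dots,\alpha_n$ lie in this cyclic order on the oval $O_0$ of an M-curve. Let $L$ be a real line bundle of degree $g+k-1$ that is non-orientable along each of $O_1,\dots,O_g$. Trivialize its real fibers at the $\alpha_p$ compatibly with an orientation along the arc from $\alpha_1$ to $\alpha_n$. Then we obtain a marked bundle that comes from a positive datum, and $Y\in\Gr_{>0}(k,n)$. Every positive datum arises in this way.
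\end{lemma}
\begin{proof}
Since $h^0(L)\ge k$, some nonzero real section vanishes at $\alpha_1,\dots,\alpha_{k-1}$. It also has a zero on each of $O_1,\dots,O_g$, and this exhausts its degree. By Section~\ref{sec:M}, its divisor is that of $\psi_{\{1,\dots,k-1\}}$ for a real $t$. So $L\cong L_t$. All the numbers $\vt_IE_I$ are positive, and the given trivializations differ from the standard ones by factors of one sign. The converse follows from the same description of the divisor.
\end{proof}

We call these marked bundles \emph{positive}.

\subsection{Plumbing}\label{sec:plumb}
Consider a holomorphic family of marked bundles with a fixed dual graph, depending on a parameter $u$ near $u_0$. At each node, choose coordinates $z,z'$ on the two branches and a trivialization of the bundle. Replace $zz'=0$ by $zz'=-s$, and glue the bundle using these trivializations. This gives a proper flat family near $(s,u)=(0,u_0)$, whose fibers are smooth for $s\ne0$; see~\cite[Chapter~XI]{ACG}.

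We have $h^1(L)=0$ at $s=0$. By cohomology and base change, the nearby fibers are marked bundles, and their evaluation point $Y(s,u)$ is holomorphic. The implicit function theorem now gives the following statement.

\begin{lemma}\label{lem:IFT}
Let $\Phi$ be a holomorphic map such that $u\mapsto\Phi(Y(0,u))$ is a submersion at $u_0$. For each small $s$, the map $u\mapsto\Phi(Y(s,u))$ takes the value $\Phi(Y(0,u_0))$ at a nearby point, and is a submersion there. If all the data and $s$ are real, that point can be chosen real.\qed
\end{lemma}

\subsection{Grassmannian graphs}
Let $\Gamma$ be a connected graph in the disk with $n$ boundary legs. Suppose that each interior vertex $v$ has degree $m_v\ge3$ and a \emph{helicity} $h_v\in\{1,2\}$. A strand entering $v$ leaves by the edge $h_v$ steps further clockwise.

Replace each $v$ by a graph $G_v\in\Gred(f_{h_v,m_v})$. Along each interior edge of $\Gamma$, identify the two black boundary vertices. The resulting bipartite graph $G(\Gamma)$ has the same strand permutation as $\Gamma$. If $\Gamma$ has $g$ interior faces, then $G(\Gamma)$ has
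\begin{equation}\label{eq:faces}
g+\sum_{v:\ h_v=2}(m_v-3)
\end{equation}
interior faces. We call $\Gamma$ \emph{reduced} if $G(\Gamma)$ is reduced. Recall that this means having the least number of faces for its strand permutation. For $f_{k,n}$, the condition is that~\eqref{eq:faces} equals $(k-1)(n-k-1)$.

\begin{proposition}\label{prop:smooth}
If $\Gamma$ is reduced, with strand permutation $f$ and $g$ interior faces, then $g(f)\le g$.
\end{proposition}
\begin{proof}
Let $U$ be the set of tuples $u=(u_v)$, where $u_v$ is a real $h_v\times m_v$ matrix with positive maximal minors. Its columns $u_{v,e}$ are indexed by the edges at $v$ in clockwise order. The set $U$ is connected.

\emph{Step 1: the nodal curve.} For $h_v=2$, take $C_v=\PP^1$ with the bundle $\mathcal O(1)$ and the points $[u_{v,e}]$. For $h_v=1$, take $C_v=\PP^1$ with the trivial bundle and $m_v$ fixed real points in cyclic order. In both cases a section is a linear form $\phi_v$ on $\C^{h_v}$, and we define its value at the point for $e$ to be $\phi_v(u_{v,e})$. For each interior edge $e=vv'$, glue the corresponding points and impose
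\begin{equation}\label{eq:glue}
\phi_v(u_{v,e})=\eta_e\,\phi_{v'}(u_{v',e}).
\end{equation}
The legs give the marked points, with values $\eta_p\phi_v(u_{v,p})$. The signs $\eta_e,\eta_p=\pm1$ are chosen below. The curve has arithmetic genus $g$. Counting edges in a matching of $G(\Gamma)$ gives $k=\sum h_v-\#\{\text{interior edges}\}$, so the bundle has degree $g+k-1$.

\emph{Step 2: the evaluation point.} Append the values at the legs $p\in I$ to the equations~\eqref{eq:glue}. Expanding the determinant of this square system in blocks of columns gives
\begin{equation}\label{eq:Lap}
D_I(u)=\sum_{(S_v)}\pm\prod_v\Delta_{S_v}(u_v).
\end{equation}
Here $S_v$ is a set of $h_v$ edges at $v$. Each interior edge is chosen by exactly one of its ends, and the chosen legs are those in $I$.

If $u_v$ represents the boundary measurements of $G_v$, the same sum with all signs positive is the $I$-th dimer partition function of $G(\Gamma)$. In particular, $D_{I_1}$ has exactly one term and never vanishes. So we have a family of marked bundles, and $Y(0,u)$ has Pl\"ucker coordinates $D_I(u)$.

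\emph{Step 3: positivity.} Plumb using real coordinates that increase in the cyclic direction on each $C_v$. For $s>0$, the relation $zz'=-s$ joins upper half-disks to upper half-disks. The upper halves of the $C_v$ thus assemble into a thickening of $\Gamma$, which is a planar surface with $g+1$ boundary circles. The smoothed curve is therefore an M-curve. Its outer oval $O_0$ carries the marked points in order, and its other ovals correspond to the interior faces of $\Gamma$.

Changing $\eta_e$ changes the orientability of the bundle along the ovals that traverse $e$ once. The boundaries of the interior faces are linearly independent modulo $2$. We can therefore choose the $\eta_e$ to make the bundle non-orientable along $O_1,\dots,O_g$. Then we choose the $\eta_p$ as Lemma~\ref{lem:pos} requires. Since $U$ is connected, one choice works for all $u$. It follows that $Y(s,u)\in\Gr_{>0}(k,n)$ for small $s>0$, and hence $D_I(u)/D_{I_1}(u)\ge0$.

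Fix a term $(S_v)$ of~\eqref{eq:Lap}. Multiplying the columns $u_{v,e}$, $e\in S_v$, by a large number makes this term dominate $D_I$. So every term has the sign of $D_{I_1}$. We conclude that $Y(0,u)$ is the boundary measurement of $G(\Gamma)$.

\emph{Step 4: smoothing.} The map $\Meas(G(\Gamma),\cdot)$ is a surjective submersion onto $\Pi_f^{>0}$, and it factors through a surjection onto $\prod_v\Gr_{>0}(h_v,m_v)$. Hence $u\mapsto Y(0,u)$ is a surjective submersion $U\to\Pi_f^{>0}$.

Let $x^*\in\R_{>0}^{F_f}$. By~\eqref{eq:subm} and Lemma~\ref{lem:IFT} with $\Phi=x$, there are $s>0$ and $u\in U$ with $x(Y(s,u))=x^*$. By Lemmas~\ref{lem:pos} and~\ref{lem:Y}(i), $x^*=x(\wt_\D)$ for a positive datum of genus $g$. Since $x(\wt)$ is a coordinate system on $\Pi_f^{>0}/T_{>0}$, we are done.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}(ii)}
Adding a bridge preserves the Fock alternating products of the old interior faces. So it cannot decrease $g(f)$. In particular, $g(f)\le g(f_{k,n})$.

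Suppose that $G\in\Gred(f)$ is disconnected. As $k<n$, it has a component with at least two boundary vertices. Choose $r$ so that this component contains $b_{r+1}$ but not $b_r$. Planarity gives $f(r+1)<f(r)$. A bridge at $r$ joins two components and creates no interior face. So, in proving $g(f)\le F_f$, we may assume that $G$ is connected. Erase its degree $2$ vertices, and split the larger vertices into trivalent trees of the same color. Give helicity $1$ to white vertices and $2$ to black ones. Proposition~\ref{prop:smooth} yields $g(f)\le F_f$.

It remains to construct a reduced graph $\Gamma_{k,n}$ for $f_{k,n}$ with $g_{k,n}$ interior faces. We do this for all $1\le k<n$ with $n\ge3$, following Euclid's algorithm. Every vertex will be either trivalent, or a \emph{crossing} of degree $4$ and helicity $2$. Strands go straight through crossings.

For $k=1$, take a trivalent tree with all helicities $1$. For $n=2k$, take $k$ pairwise crossing chords in general position. They have $\binom{k-1}2$ interior faces and $\binom k2$ crossings, which add up to $(k-1)^2$. For $n<2k$, take $\Gamma_{n-k,n}$ and switch the helicity of each trivalent vertex. This reverses all the strands.

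For $n>2k\ge4$, start with $\Gamma_{k,n-k}$. For each $i\in[k]$, split leg $i$ into two legs $a_i,c_i$ at a trivalent vertex of helicity $1$. Use $\binom k2$ crossings to reorder $a_1,c_1,\dots,a_k,c_k$ as $a_1,\dots,a_k,c_1,\dots,c_k$. Now $a_i$ is leg $i$ and $c_i$ is leg $k+i$, while an old leg $j>k$ becomes leg $j+k$.

The strand entering at $a_i$ leaves at $c_i$. The old strand from $j$ now starts at $j+k$. It ends at $j+2k$ if $j+k\le n-k$, and at $a_{j+2k-n}$ otherwise. So the strand permutation is $f_{k,n}$. We have added $\binom k2$ interior faces and $\binom k2$ crossings. Thus~\eqref{eq:faces} grows by $k(k-1)$, as reducedness requires. Finally, $g_{k,n}-g_{k,n-k}=\binom k2$.\qed

\subsection{Proof of Theorem~\ref{thm:all}(i)}
Let $\mathcal S\subset\Gr(k,n)$ consist of the points at which the evaluation map of some family of smooth marked bundles is a submersion. Step~4 above for the top cell, together with Lemma~\ref{lem:IFT} for $\Phi=\mathrm{id}$, shows that $\mathcal S\ne\emptyset$.

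Let $Y\in\mathcal S$, and let $N\in\operatorname{GL}_2$ have no zero entries. Attach a copy of $(\PP^1,\mathcal O(1))$ to each curve of the family, gluing the points $[1:0]$ and $[0:1]$ to $\alpha_i$ and $\alpha_j$. Take the columns of $N$ as the new $i$-th and $j$-th marked points. The genus and the degree increase by one, and the space of sections is unchanged. The evaluation point is multiplied by $N$ in columns $i,j$. By Lemma~\ref{lem:IFT}, the new point lies in $\mathcal S$.

Such matrices $N$ form an open subset of $\operatorname{GL}_2$ closed under inversion, so their products exhaust $\operatorname{GL}_2$. Varying $i,j$, we see that $\mathcal S$ is $\operatorname{GL}_n$-invariant. Therefore $\mathcal S=\Gr(k,n)$. Given $X\in\Pi_f^\circ$, apply Lemma~\ref{lem:Y}(ii) to $Y=\tau^{-1}(X)$.\qed

\section{Proofs of the results for the top cell}

Let $f=f_{k,n}$. Let $\mathcal Y_g$ be the set of evaluation points of positive marked bundles of genus at most $g$. By Lemmas~\ref{lem:Y}(ii) and~\ref{lem:pos}, $\Pi_f^{\le g}=\tau(\mathcal Y_g)$. The columns of an evaluation point are the images of the $\alpha_p$ under the map $\varphi:\Sigma\to\PP^{k-1}$ given by $H^0(L)$.

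\begin{proof}[Proof of Theorem~\ref{thm:top}(i)]
We use~\cite[Corollary~1.4]{ALY}. For $d\ge g+r$, a nonspecial curve of degree $d$ and genus $g$ passes through $n$ general points of $\PP^r$ if and only if
\[
(r-1)n\le(r+1)d-(r-3)(g-1),
\]
except that the condition is $n\le9$ for $(d,g,r)=(5,2,3)$ and $(7,2,5)$. For $r=2$ the curves are allowed to be nodal. The case $r=1$ is immediate, as $\mathcal Y_0=\Gr_{>0}(2,n)$.

For $r=k-1$ and $d=g+k-1$, this is the condition in the theorem. It therefore characterizes when evaluation is dominant on the smooth irreducible moduli stack of smooth marked bundles of genus $g$. If $\mathcal Y_g$ has interior, then evaluation is dominant in some genus $g'\le g$. The condition holds for $g'$, and hence for $g$.

Conversely, suppose that evaluation is dominant. It fails to be a submersion only on a proper closed substack. Near a positive marked bundle, all real points of its universal deformation are positive. These real points cannot lie in a proper analytic subset. So evaluation is a submersion at some positive marked bundle, and $\mathcal Y_g$ has interior.
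\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}(ii)]
First let $n=2m$. Triangulate a polygon with vertices $v_1,\dots,v_m$. Give each $v_i$ helicity $2$ and two legs $2i-1,2i$. The strand from leg $2i-1$ passes through $v_i$ and $v_{i+1}$ and exits at leg $2i+2$. The strand from leg $2i$ visits the neighbors of $v_{i+1}$ in order, from $v_i$ to $v_{i+2}$, and exits at leg $2i+3$. So the strand permutation is $f_{3,n}$.

There are $m-2$ interior faces, and $\sum(m_v-3)=3m-6$. The total is $2(n-4)$, so the graph is reduced. Proposition~\ref{prop:smooth} gives $g(f)\le m-2$. For odd $n$, extend a given point of $\Gr_{>0}(3,n)$ by one column, realize it as an evaluation point, and forget the extra marked point.

For the lower bound, let $m=\lfloor n/2\rfloor$. Let $Y_1,\dots,Y_{2m}$ be, alternately, the vertices of a convex $m$-gon and the midpoints of its sides. If $n$ is odd, place $Y_n$ on the last side after $Y_{2m}$. This configuration is a limit of totally positive ones. Suppose that these all lie in $\mathcal Y_g$. Each of the corresponding plane curves $\varphi(\Sigma)$ lies in the zero set of a form of degree $g+2$. After normalizing and passing to a subsequence, these forms converge to a form $H\ne0$.

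Let $a,b,c$ be the columns $2i-1,2i,2i+1$ of an approximating configuration, with indices modulo $n$. Since $P$ is positive on increasing triples, each point $y$ of the arc $\varphi([\alpha_{2i-1},\alpha_{2i}])$ satisfies
\[
\det(a,y,b)\det(y,b,c)\ge0.
\]
In the limit, $b=\mu a+\nu c$ with $\mu,\nu>0$, and the left side becomes $-\mu\nu\det(y,a,c)^2$. A subsequential Hausdorff limit of the arcs therefore lies on the $i$-th side line. This limit is connected and contains two distinct points, so it is infinite. As $H$ vanishes on it, $H$ vanishes on the line. Thus $H$ has $m$ distinct linear factors, and $m\le g+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Consider a positive marked bundle of genus $h\le g$. Let $B$ be a conjugation-invariant effective divisor with $\beta$ points on $O_1\cup\dots\cup O_h$. The real bundle $K_\Sigma\otimes L^{-1}(B)$ has degree $h-k-1+\deg B$, and it is non-orientable along at least $h-\beta$ ovals. So it has no nonzero section if $\deg B+\beta\le k$. In that case $h^1(L(-B))=0$ by Serre duality.

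Let $p\in O_0$ and $q\in\Sigma$. Take $B=p+q$ if $q$ is real, and $B=p+q+\bar q$ otherwise. Since $k\ge3$, we get $h^1(L(-p-q))=0$. Hence $L$ has no base points, and $p$ is the entire scheme-theoretic fiber of $\varphi$ over $\varphi(p)$. In particular, $\varphi$ is birational onto a curve of degree $h+k-1$.

A point of $\Pi_f^{\le g}$ determines the $n$ distinct points $\varphi(\alpha_p)$, up to a projective transformation. By generic projection and B\'ezout's theorem, two distinct irreducible curves of degree at most $g+k-1$ share at most $(g+k-1)^2$ points. So the image curve is determined. We recover $\Sigma$ as its normalization, $L$ as $\varphi^*\mathcal O(1)$, and each $\alpha_p$ as the unique preimage of its point.
\end{proof}

\section{Cluster variables and real points}

\begin{proof}[Proof of Corollary~\ref{cor:Laurent}]
Add bridges to $G$ to obtain $G^+\in\Gred(f_{k,n})$. The interior faces of $G$ have the same neighbors in both graphs. So a sequence of mutations of the seed of $G$ is also one for $G^+$, with the same exchange relations. Every cluster variable of $\Pi_f^\circ$ is therefore the restriction of a cluster variable of $\Gr(k,n)$. The latter is a polynomial in the Pl\"ucker coordinates~\cite{Sco}. For seeds labeled by the sources of strands, use bridges of the opposite type. Theorem~\ref{thm:formula}(i) now gives the first claim.

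For $g=0$, each $\Delta_I(\D)$ is a rational function of the $t_p=e^{i\alpha_p}$ with no poles on $(\C^*)^n$, so it is a Laurent polynomial. By~\eqref{eq:neck}, our normalization is the canonical gauge-fix of~\cite[Proposition~5.4]{Gal}, up to a nonzero constant.
\end{proof}

\begin{example}\label{ex:real}
Assume that the strand diagram of $f$ is connected, $t_1=1$, and $t_p\ne\pm t_q$ for $p\ne q$. Then~\cite[Conjecture~5.10]{Gal} predicts that the critical boundary measurement is real only if all the $t_p$ have modulus $1$, or all lie in $\R\cup i\R$.

For $f=f_{4,5}$, the Pl\"ucker coordinates are $t_q/t_p-t_p/t_q$ for $(p,q)=(1,2)$, $(2,3)$, $(3,4)$, $(4,5)$, $(1,5)$. Take $t_p=\zeta^{p-1}$, where $\zeta+\zeta^{-1}=w=-1+i$. Their ratios are
\[
(1:1:1:1:w^3-2w)=(1:1:1:1:4),
\]
so the point is real. Since $w$ is neither real nor purely imaginary, we have $|\zeta|\ne1$ and $\zeta\notin\R\cup i\R$. Also $t_p\ne\pm t_q$, because the moduli differ. The conjecture therefore fails for $f_{4,5}$.
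\end{example}

\section{Further directions}

\subsection{The exact genus}
We have not determined $g(f_{k,n})$ in general. For $k=3$ and odd $n$, our bounds differ by one. When $k$ and $n-k$ are both large, they differ by an asymptotic factor of $2$. The obstruction for $k=3$ comes from collinear marked points, and we do not know whether it changes the leading term for large $k$.

\subsection{Lower cells}
Our bound for the top cell is at most half the number of interior faces. It is natural to ask whether $g(f)\le F_f/2$ for every $f$. Proposition~\ref{prop:smooth} improves on $F_f$ only when some graph in $\Gred(f)$ has a square face, so this would need another construction.

\begin{thebibliography}{AGPR}
\bibitem[AG]{AG} S.~Abenda and P.~G.~Grinevich, \emph{Real regular KP divisors on M-curves and totally non-negative Grassmannians}, arXiv:2002.04865.
\bibitem[AGPR]{AGPR} N.~Affolter, M.~Glick, P.~Pylyavskyy, and S.~Ramassamy, \emph{Vector-relation configurations and plabic graphs}, arXiv:1908.06959.
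\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba, and P.~Griffiths, \emph{Geometry of Algebraic Curves II}, Springer, 2011.
\bibitem[ALY]{ALY} A.~Atanasov, E.~Larson, and D.~Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. 257 (2019); arXiv:1509.01724.
\bibitem[BBG]{BBG} T.~Berggren, A.~Borodin, and T.~George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896.
\bibitem[BBS]{BBS} A.~I.~Bobenko, N.~Bobenko, and Yu.~B.~Suris, \emph{Dimers and M-curves}, arXiv:2402.08798.
\bibitem[BCT]{BCT} C.~Boutillier, D.~Cimasoni, and B.~de Tili\`ere, \emph{Minimal bipartite dimers and higher genus Harnack curves}, arXiv:2112.12622.
\bibitem[BT]{BT} C.~Boutillier and B.~de Tili\`ere, \emph{Fock's dimer model on the Aztec diamond}, arXiv:2405.20284.
\bibitem[Fay]{Fay} J.~D.~Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.
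\bibitem[Foc]{Fock} V.~V.~Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.
\bibitem[Gal]{Gal} P.~Galashin, \emph{Critical varieties in the Grassmannian}, arXiv:2102.13339.
\bibitem[GL]{GL} P.~Galashin and T.~Lam, \emph{Positroid varieties and cluster algebras}, arXiv:1906.03501.
\bibitem[Ken]{Ken} R.~Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. 150 (2002).
\bibitem[KO]{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, arXiv:math/0311062.
\bibitem[MaSc]{MaSc} B.~R.~Marsh and J.~Scott, \emph{Twists of Pl\"ucker coordinates as dimer partition functions}, Comm. Math. Phys. 341 (2016).
\bibitem[MS]{MS} G.~Muller and D.~E.~Speyer, \emph{The twist for positroid varieties}, arXiv:1606.08383.
\bibitem[PM]{PM} T.~Pham-Mariotti, \emph{Boundary correlations for the Z-invariant Ising model}, preprint.
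\bibitem[Pos1]{Pos} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.
\bibitem[Pos2]{Pos2} A.~Postnikov, \emph{Positive Grassmannian and polyhedral subdivisions}, Proc. ICM 2018.
\bibitem[Sco]{Sco} J.~Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006).
\bibitem[Tev]{Tev} J.~Tevelev, \emph{Scattering amplitudes of stable curves}, arXiv:2007.03831.
\end{thebibliography}
\end{document}
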